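\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mO}{\mathsf{O}}
\newcommand{\bs}{\mathbf{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[WSC is not GFTC in the plane]{The Weak Separation Condition does not imply the Generalized Finite Type Condition in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

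\begin{abstract}
We construct an iterated function system of similarities on $\R^2$, with self-similar set not contained in a line, that satisfies the weak separation condition and is not of generalized finite type for any invariant open set.
This answers a question of Lau and Ngai in every dimension $d\geq2$.
Moreover, no algorithm decides whether a weakly separated planar system with algebraic coefficients is of generalized finite type.
The question remains open on $\R$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\{S_e\}$ be an iterated function system (IFS) of similarities on $\R^d$ with self-similar set $K$.
Two weakenings of the open set condition (OSC) are in common use when the pieces $S_e(K)$ overlap.
The weak separation condition (WSC) of Lau and Ngai \cite{LN1} and Zerner \cite{Ze} bounds the number of distinct pieces of a given size near any point.
The finite type condition of Ngai and Wang \cite{NW}, and the generalized finite type condition (GFTC) of Lau and Ngai \cite{LN2}, ask that the images of some invariant open set overlap in only finitely many relative positions.
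The first hypothesis is the natural one for qualitative results.
The second is the one that permits computation: it encodes the overlaps in a finite graph, from which one obtains, for instance, the Hausdorff dimension of $K$.

Lau and Ngai \cite{LN2} established the inclusions
\begin{equation}\label{e:inc}
    OSC\subsetneq GFTC\subseteq WSC
\end{equation}
and raised the question of whether the second can be reversed.
For $d\geq2$ there are degenerate counterexamples, in which $K$ lies in a hyperplane; these become finite type when restricted to the affine hull of $K$ (see the discussion in \cite{Ha}).
The question therefore concerns self-similar sets that are not contained in a hyperplane.

The known results on this question are positive.
Feng \cite{Fe} showed that the two conditions agree when $K=[0,1]$ and the contraction factors are equal and positive.
Hare, Hare and Rutar \cite{HHR} removed the restriction on the contraction factors, and Hare and Prandi \cite{HP} treated the case where $K$ is a cube preserved by the orthogonal parts of the maps.
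In all three results the open set is the interior of the convex hull of $K$.
Hare \cite{Ha} showed that this particular open set need not work for Cantor sets in $\R$, but his examples are of finite type with respect to another open set.
To our knowledge, no non-degenerate counterexample has been published in any dimension; see also \cite{BB}.

Our main result, Theorem~\ref{t:main}, shows that the answer is negative already in the plane.
For every $d\geq2$ we obtain an IFS on $\R^d$, with $K$ not contained in a hyperplane, that satisfies the WSC and fails the GFTC for every choice of open set (Corollary~\ref{c:counter}).
The coefficients are algebraic and the orthogonal parts generate a finite group.
The theorem gives more: the exact overlaps of a weakly separated planar system can follow an arbitrary computation.
As a result, no algorithm can tell which weakly separated systems are of generalized finite type, even with an oracle for the halting problem (Corollary~\ref{c:undec}).

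The construction rests on the classical fact that the powers of a Pisot number are close to integers \cite{Sa}.
If $\phi>1$ is a quadratic unit of norm one, then $\phi^n+\phi^{-n}\in\Z$.
Thus the expansion of $-\phi^n$ in an integer base consists of a block of digits over which we have no control, then a block of zeros of about the same length, and then the known remainder $\phi^{-n}$.
We arrange for the relative position of two pieces of $K$ to have coordinates of this kind.
While one coordinate passes through its uncontrolled digits, one piece slides along a line segment on the edge of the other, and this creates no overlap.
Meanwhile the other coordinate passes through its zeros, and its remainder signals when the sliding must stop.
The coordinates then exchange roles and $n$ increases.
The process can be brought to an end in an exact overlap after any number of rounds, and every departure from it separates the two pieces.

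We borrow one device from \cite{Ha}, namely the use of the orbit of a small set lying in a gap of $K$ as the invariant open set.
Computations were encoded in iterated function systems by Dube \cite{Du} and by Jolivet and Kari \cite{JK}, whose undecidability results concern affine maps.

\section{Separation conditions and machines}
\subsection{Iterated function systems and separation conditions}
An IFS is a finite family $\mathcal S=\{S_e\}$ of contracting similarities of $\R^d$, with contraction factors $r_e\in(0,1)$.
Its self-similar set is the non-empty compact set $K=\bigcup_eS_e(K)$.
A set $V$ is invariant if $S_e(V)\subseteq V$ for all $e$.
For a word $u=e_1\cdots e_n$ we write $S_u=S_{e_1}\circ\cdots\circ S_{e_n}$, $r_u=r_{e_1}\cdots r_{e_n}$ and $u^-=e_1\cdots e_{n-1}$.
The empty word gives the identity.
For $0<\alpha\leq1$ let $\Lambda_\alpha=\{u:r_u<\alpha\leq r_{u^-}\}$, and put
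\[
    \mathcal E_{\mathcal S}(V)=\bigcup_{\alpha}\{S_\sigma^{-1}\circ S_\tau:\sigma,\tau\in\Lambda_\alpha,\ S_\sigma(V)\cap S_\tau(V)\neq\emptyset\}.
\]
We use the definitions in the form given in \cite{HHR}.
For their relation to the original ones see \cite[Thm.~1]{Ze} and \cite[Thm.~4.1]{DLN}.

\begin{definition}
(i) $\mathcal S$ satisfies the \textbf{open set condition} if the sets $S_e(V)$ are pairwise disjoint for some non-empty bounded invariant open set $V$.

(ii) $\mathcal S$ satisfies the \textbf{generalized finite type condition} if $\mathcal E_{\mathcal S}(V)$ is finite for some non-empty bounded invariant open set $V$.

(iii) $\mathcal S$ satisfies the \textbf{weak separation condition} if there is a point $x_0$ such that the number of points of $\{S_\sigma(S_\tau(x_0)):\sigma\in\Lambda_\alpha\}$ in a closed ball of radius $\alpha$ is bounded independently of $\alpha$, the word $\tau$ and the ball.
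\end{definition}

All three conditions will be checked by means of the following lemma.

\begin{lemma}\label{l:crit}
Let $W$ be a non-empty bounded open set.
Let $\mathcal R$ be a set of pairs $(u,v)$ of non-empty words with different first letters and $S_u=S_v$.
Suppose that
\begin{itemize}
\item[$(*)$] whenever $S_u(W)\cap S_v(W)\neq\emptyset$, we can write $u=u^1\cdots u^s$ and $v=v^1\cdots v^s$, with $s\geq0$, so that each $(u^i,v^i)$ is a pair of equal letters or belongs to $\mathcal R$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item $\mathcal S$ satisfies the WSC.
\item If $\mathcal R$ is finite, then $\mathcal S$ satisfies the GFTC.
\item $\mathcal S$ satisfies the OSC if and only if $\mathcal R$ is empty.
\item If $(u,v)\in\mathcal R$ and $u',v'$ are non-empty prefixes of $u,v$ with $r_{u'}=r_{v'}$, then $S_{v'}^{-1}\circ S_{u'}\in\mathcal E_{\mathcal S}(V)$ for every non-empty invariant set $V$.
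\end{enumerate}
\end{lemma}

\begin{proof}
By $(*)$, distinct maps $S_u$ give disjoint sets $S_u(W)$.
Take $x_0\in K$.
If $\sigma\in\Lambda_\alpha$ and $S_\sigma(S_\tau(x_0))$ lies in a given ball of radius $\alpha$, then $S_\sigma(W)$ lies within distance $\alpha\operatorname{diam}(K\cup W)$ of that ball.
Its volume is at least a constant times $\alpha^d$, so (1) follows by comparing volumes.

The set $\Omega=\bigcup_uS_u(W)$ is open, bounded and invariant.
Suppose $\sigma,\tau\in\Lambda_\alpha$ and $S_\sigma(\Omega)\cap S_\tau(\Omega)\neq\emptyset$.
Then $\sigma,\tau$ are prefixes of words $u,v$ as in $(*)$.
Let $i$ be least such that $u^1\cdots u^i$, or equivalently $v^1\cdots v^i$, has contraction factor less than $\alpha$.
Cancelling the first $i-1$ blocks gives $S_\sigma^{-1}\circ S_\tau=S_{u'}^{-1}\circ S_{v'}$ for prefixes $u',v'$ of $u^i,v^i$.
This proves (2).

If $\mathcal R$ is empty, then the sets $S_e(\Omega)$ are disjoint by $(*)$.
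If $(u,v)\in\mathcal R$ and $V$ is invariant, then $S_{u'}(V)\cap S_{v'}(V)\supseteq S_u(V)$ for all prefixes $u',v'$ of $u,v$.
Taking the first letters proves (3).
If $r_{u'}=r_{v'}$, then $u',v'\in\Lambda_\alpha$ for $\alpha$ slightly larger than $r_{u'}$, which proves (4).
\end{proof}

\subsection{Machines}
The input to our construction is a finite automaton that repeatedly rewrites a word.

\begin{definition}
A \textbf{machine} consists of an alphabet $\{3,4,\ldots,k\}$, a non-empty initial word $\omega_0$, a finite set $Q$ of states with an initial state $q_0$ and a subset of accepting states, and, for each state $q$ and letter $x$, a next state $q\cdot x\neq q_0$ and a non-empty output word $o(q,x)$.

In pass $t=0,1,\ldots$ the machine reads $\omega_t$ from left to right, starting in $q_0$, and $\omega_{t+1}$ is the concatenation of the outputs.
We require that in each pass every output except the last is a single letter, and that
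\begin{equation}\label{e:slow}
    |\omega_t|\leq2+2\log_2(t+1).
\end{equation}
We write $\mathcal A$ for the set of $t\geq1$ such that pass $t$ ends in an accepting state.
\end{definition}

\begin{example}\label{ex:triv}
Take $k=3$, $\omega_0=3$, $Q=\{q_0,q_1\}$ with $q_1$ accepting, and $q\cdot3=q_1$, $o(q,3)=3$ for both $q$.
Then $\mathcal A$ contains every $t\geq1$.
This is the only machine needed for the counterexample.
\end{example}

\begin{lemma}\label{l:turing}
Let $T$ be a Turing machine with a distinguished state, which runs forever on an initially blank one-sided tape.
From $T$ one can compute a machine for which $\#\mathcal A$ is the number of visits of $T$ to that state.
\end{lemma}

\begin{proof}
By adding idle steps we may assume that the distinguished state does not occur in the first two configurations of $T$.
For some $j\geq0$, the word $\omega_t$ consists of a binary counter with $j$ digits, least significant first, followed by the first $j+2$ cells of the configuration of $T$ after $j$ steps.
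The head, the state and the last cell are marked.
Initially $j=0$.

Each pass adds one to the counter.
If there is no overflow, the configuration is copied.
If there is an overflow, as there always is when $j=0$, the machine outputs a new counter digit $0$ on reading the first cell.
On reading cell $i\geq2$ it outputs the updated cell $i-1$, which is determined by cells $i-2$, $i-1$ and $i$.
On the last cell it also outputs the updated last cell and a new blank cell, which receives the end mark.
A pass is accepting if it performs a step that brings $T$ into the distinguished state.
The counter first has $j$ digits when $t=2^j-1$, and $|\omega_t|=2j+2$, so \eqref{e:slow} holds.
\end{proof}

\section{Construction of the iterated function system}
Throughout this section and the next a machine is fixed, and we work in $\R^2$.
The maps of the IFS will be indexed by the edges of a directed graph, together with three further letters.
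The vertices of the graph are called \textbf{modes}.
The \textbf{upper} modes are $\mR,\mV^+,\mO$.
The \textbf{lower} modes are $\mT,\mU,\mV^-$ and the pairs $(q,\eps)$ with $q\in Q$ and $\eps\in\{0,1,2\}$.

\subsection{A polygon in general position}
Let $P$ be a convex polygon with one side for each mode $p$.
Let $\mathbf n_p$ be the inward unit normal of that side and $z_p$ a point in its relative interior.
Put
\[
    h_p(z)=\langle z-z_p,\mathbf n_p\rangle,\qquad z_{p,l}=z_p+l\,\mathbf n_p\quad(l=0,1,\ldots,k+5).
\]
We call $z_{p,l}$ the \textbf{site} of mode $p$ and \textbf{level} $l$.

\begin{lemma}\label{l:poly}
We can choose $P$ and the points $z_p$ so that the following hold.
\begin{enumerate}
\item $h_p(z_{p',l})>0$ unless $(p',l)=(p,0)$.
\item The numbers $h_{\mR}(z_{p,l})$ are distinct for distinct pairs $(p,l)$.
\item If $p_1\neq p_2$ and $h_{p_1}(z_{p_1',l_1})+h_{p_2}(z_{p_2',l_2})\in\Z$, then $p_1'=p_1$ and $p_2'=p_2$.
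\end{enumerate}
We can also require that each $z_p$ has algebraic coordinates and that the argument $\vartheta_p$ of $\mathbf n_p$ is a rational multiple of $\pi$.
\end{lemma}

\begin{proof}
The midpoints of the sides of a large regular polygon satisfy (1), which is an open condition.
Perturb the sides so that the numbers $|\sin(\vartheta_p-\vartheta_{p'})|$, for unordered pairs $p\neq p'$, are distinct and different from $0$ and $1$.
Since $\langle\mathbf n_p,\mathbf n_{\mR}\rangle\neq0$, condition (2) now holds for any two sites of the same mode.

Next slide each $z_{p'}$ along its side by a small amount $s_{p'}$.
This changes $h_p(z_{p',l})$ by $\pm s_{p'}\sin(\vartheta_p-\vartheta_{p'})$.
Every remaining equality forbidden by (2) or (3) is therefore a non-trivial affine equation in the variables $s_{p'}$.
Only finitely many of these are relevant, so they can all be avoided.
At both steps the good choices form an open dense set, which gives the last assertion.
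\end{proof}

Let $\iota_p$ be the orientation-preserving isometry that takes $z_p$ to the origin and the direction $\mathbf n_p$ to $(0,1)$ if $p$ is upper, and to $(0,-1)$ if $p$ is lower.
Thus $\iota_p(P)$ lies in the upper or the lower half-plane, respectively.

\subsection{Arithmetic parameters}
From now on, the constants implicit in $O(\cdot)$ depend only on the machine and on the choices in Lemma~\ref{l:poly}.
We choose the following, in order.

\begin{enumerate}
\item[(P1)] A sufficiently small rational number $\eta>0$.

\item[(P2)] A large integer $D$.
Put $b=D^3$, let $\phi>1$ satisfy $\phi+\phi^{-1}=D^5$, and put $w=b/\phi$.
We take $D$ so large that $b^{8/5}<\phi<b^{5/3}$ and $b^{-1}<w<\eta$.
A bar denotes conjugation in $\mathbb Q(\phi)$, so $\bar\phi=\phi^{-1}$.
Since $\phi$ is a unit, $\log\phi/\log b$ is irrational.

\item[(P3)] Positive integers $n_1,m_1,n_2,m_2$ such that $g_\eps=b^{m_\eps}\phi^{-n_\eps}$ satisfies
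\[
    -\eta<\log g_2<0<\log g_1<\eta .
\]
We also put $n_0=m_0=0$ and $g_0=1$.

\item[(P4)] Elements $y_1,\ldots,y_k$ and distinct elements $c_0,c_1,c_2$ of $\Z[\phi,1/b]$ such that, with $Y_\eps=-\bar c_\eps\phi^{2n_\eps}$ and $l_\eps=k+1+2\eps$,
\[
    |y_x-x|,\quad |\bar y_x|\,\phi^{n_\eps}b^{n_\eps+2m_\eps},\quad |c_\eps-1|,\quad |Y_\eps-l_\eps-1|
\]
are less than $\eta$ for all $x$ and $\eps$.
This is possible because $y\mapsto(y,\bar y)$ takes $\Z[\phi]$ to a lattice, and so takes $\Z[\phi,1/b]$ to a dense subset of $\R^2$.

\item[(P5)] A negative power $\delta<\eta$ of $b$ such that all $y_x$ and $c_\eps$ lie in $\delta\Z[\phi]$.

\item[(P6)] An integer $L$ so large that the quantities denoted $O(w^L)$ below are smaller than $\delta/4$ and than $|c_\eps-c_{\eps'}|/4$ for $\eps\neq\eps'$.

\item[(P7)] Integers $N_0,M_0$ with $-\eta<\log(b^{M_0}\phi^{-N_0})<0$, where $N_0$ is so large that
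\begin{equation}\label{e:room}
    L\leq M-N,\qquad L\leq2M-3N\leq N-L|\omega_t|
\end{equation}
whenever $t\geq0$, $N\geq N_0+t$ and $|\log(b^M\phi^{-N})|\leq1$.
This is possible by \eqref{e:slow}, because $\frac85N-1\leq M\leq\frac53N+1$.
\end{enumerate}

\begin{notation}
For a word $\omega=x_1\cdots x_n$ over the alphabet of the machine let
\[
    Z(\omega)=\sum_{j=1}^ny_{x_j}b^{-(j-1)L}.
\]
A \textbf{type} is a tuple of integers $\bs=(t,N,M,\eps,\gamma)$ with $t\geq0$, $N\geq N_0+t$, $|\log(b^M\phi^{-N})|\leq1$ and $\eps,\gamma\in\{0,1,2\}$, where $\eps\neq0$ if $t=0$.
We put
\[
    \varrho=b^M\phi^{-N},\qquad\mu=\phi^Nb^N,\qquad\nu=\phi^Nb^{2M-3N},
\]
and
\[
    X(\bs)=\begin{cases}\mu Z(\omega_t)+\nu y_1+Y_\gamma&\text{if }\gamma\neq0,\\ \mu y_2+Y_0&\text{if }\gamma=0.\end{cases}
\]
The type is \textbf{balanced} if $|\log\varrho|\leq10\eta$.
The \textbf{successors} of a balanced type are the three types $\bs^+=(t^+,N^+,M^+,\eps^+,\eps)$, $\eps^+\in\{0,1,2\}$, where
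\[
    N^+=N+n_\eps,\qquad M^+=M+m_\eps,
\]
and $t^+=t+1$ if $\eps\neq0$, while $t^+=t$ if $\eps=0$.
We write $\varrho^+,\mu^+,\nu^+$ for the corresponding quantities, so that $\varrho^+=g_\eps\varrho$.
Finally, for a balanced type let
\[
    \Xi=\Xi(\bs)=-c_\eps\phi^{2N}+
    \begin{cases}
    \mu^+\overline{Z(\omega_{t+1})}+\nu^+\bar y_1&\text{if }\gamma\neq0,\ \eps\neq0,\\
    \mu\bar y_2&\text{if }\gamma\neq0,\ \eps=0,\\
    0&\text{if }\gamma=0.
    \end{cases}
\]
\end{notation}

In each round, $X$ will be the vertical displacement of one piece relative to the other at the start, and $\Xi$ its horizontal coordinate at the end.
The next lemma says that, after rescaling, the distance from $\Xi$ to $\delta\Z$ is the next value of $X$.

\begin{lemma}\label{l:arith}
For every balanced type we have $\Xi+\bar\Xi\in\delta\Z$ and
\[
    \phi^{2N^+}\bar\Xi=\begin{cases}X(\bs^+)&\text{if }\gamma\neq0,\\ Y_\eps&\text{if }\gamma=0.\end{cases}
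\]
Moreover, $\bar\Xi=O(w^L)$ and $\Xi+\bar\Xi=-\phi^{2N}(c_\eps+O(w^L))$.
\end{lemma}

\begin{proof}
By (P5) and by \eqref{e:room} applied to $\bs^+$, we have $\Xi\in\delta\Z[\phi]$.
Hence its trace lies in $\delta\Z$.
The conjugates of $\mu^+$ and $\nu^+$ are $\phi^{-2N^+}\mu^+$ and $\phi^{-2N^+}\nu^+$, and the conjugate of $-c_\eps\phi^{2N}$ is $\phi^{-2N^+}Y_\eps$.
This gives the displayed formula.
Its right side is $O(\mu^+)$, and $\mu^+=\phi^{2N^+}w^{N^+}$ with $N^+\geq L$, so $\bar\Xi=O(w^L)$.
Lastly, (P4) gives $\Xi+c_\eps\phi^{2N}=O(\mu)=O(\phi^{2N}w^L)$.
\end{proof}

\subsection{The maps}
Let $\theta$ be the reflection that interchanges the two coordinates.
For a mode $p\neq\mO$ define
\[
    \rho_p=\begin{cases}
    1/b&\text{if $p=\mR$, or $p=(q,\eps)$ with $q\neq q_0$},\\
    w&\text{if $p=\mT$ or $p=(q_0,\eps)$},\\
    1/(b\phi)&\text{if }p=\mU,\\
    1/\phi&\text{if }p=\mV^\pm.
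    \end{cases}
\]
Table~\ref{tab} lists the edges $e\colon p\to p'$.
Each has a level $l(e)$ and a similarity $f_e$, and we define
\[
    S_e=\iota_p^{-1}\circ f_e\circ\iota_{p'}.
\]
The site of $e$ is $z_{p,l(e)}$.
The edges of level $0$ are called \textbf{loops}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcll}
name&edge&level&$f_e(z)$&range\\\hline
loop&$\mR\to\mR$&$0$&$(z+(j\delta,0))/b$&$0\leq j<b$\\
loop&$p\to p$&$0$&$\rho_pz$&$p\neq\mR,\mO$\\\hline
letter&$(q,\eps)\to(q\cdot x,\eps)$&$x$&$b^{-L}z+(\xi,-y_x)$&$3\leq x\leq k$\\
end&$(q,\eps)\to\mT$&$1$&$w^Lg_\eps^2z+(\xi',-y_1)$&see text\\
turn&$\mR\to(q_0,\eps)$&$l_\gamma$&$w^L\theta z+(0,Y_\gamma-c_\eps)$&$\gamma=1,2$\\
landing&$\mT\to\mR$&$1$&$b^{-L}(\theta z+(0,j\delta))$&$|j\delta b^{-L}+1|\leq10\eta$\\\hline
stop&$(q_0,\eps)\to\mU$&$2$&$(b\phi)^{-L}z+(0,-y_2)$&\\
last turn&$\mR\to\mV^-$&$l_0$&$\phi^{-L}\theta z+(0,Y_0-1)$&\\
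last landing&$\mU\to\mV^+$&$1$&$\phi^{-L}\theta z+(0,-1)$&\\
exit&$\mV^+\to\mO$&$1$&$\phi^{-L}z+(0,1)$&\\
exit&$\mV^-\to\mO$&$l_\eps$&$\phi^{-L}z+(0,1-Y_\eps)$&\\\hline
\end{tabular}
\medskip
\caption{The edges. Here $j\in\Z$, $q\in Q$ and $\eps\in\{0,1,2\}$.}\label{tab}
\end{table}

The end edge from $(q,\eps)$ is present exactly when $q\neq q_0$ and either $\eps\neq0$ or $q$ is accepting.
For $\eps\neq0$ the horizontal translations are
\[
    \xi=(\phi b)^{n_\eps}\,\overline{Z(o(q,x))},\qquad\xi'=\phi^{n_\eps}b^{2m_\eps-3n_\eps}\,\bar y_1 .
\]
For $\eps=0$ they are zero, except that $\xi=\bar y_2$ when $q=q_0$.

It remains to define the maps of the three further letters $E,E',G$.
Let $\bs_0=(0,N_0,M_0,1,1)$ and $\Xi_0=\Xi(\bs_0)$, and set
\begin{equation}\label{e:entry}
\begin{aligned}
    S_E(z)&=H\bigl(b^{2M_0-L}\iota_{\mR}(z)+(\Xi_0+\bar\Xi_0,0)\bigr),\\
    S_{E'}(z)&=H\bigl(\phi^{2N_0}w^L\iota_{(q_0,1)}(z)+(-c_1\phi^{2N_0},X(\bs_0))\bigr).
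\end{aligned}
\end{equation}
Here $H(z)=b^{-n}z+z_{\mO,1}$, with $n$ so large that $S_E(P)$ and $S_{E'}(P)$ lie within $w^L$ of $z_{\mO,1}$.
This point is the site of $E$ and $E'$.
Let $S_G$ be the homothety of ratio $w^L$ with centre, and site, $z_{\mO,2}$; it is needed only for the passage to higher dimensions.

The IFS $\mathcal S$ consists of all these maps.
It is an ordinary IFS, so all words are allowed, whether or not they follow the graph.
Let $W$ be the open disc of radius $w^L$ with centre, and site, $z_{\mO,3}$, and let $\Omega=\bigcup_uS_u(W)$.

\begin{lemma}\label{l:first}
Each $S_e(P)$ is contained in $P$ and lies within $O(\eta)$ of the site of $e$.
The sets $W$ and $S_e(\Omega)$ are pairwise disjoint, with the possible exception of the pair $S_E(\Omega)$, $S_{E'}(\Omega)$.
\end{lemma}

\begin{proof}
For an edge $e$ from $p$, the map $f_e$ has ratio $O(\eta)$, and (P4) shows that $f_e(0)=\iota_p(z_{p,l(e)})+O(\eta)$.
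Hence $S_e(P)$ lies within $O(\eta)$ of the site of $e$, and the same is true for $E,E',G$.
Sites of positive level are interior to $P$ by Lemma~\ref{l:poly}(1).
The map of a loop at $p$ is a homothety whose centre lies on the side $p$, within $\delta$ of $z_p$.
Thus $S_e(P)\subseteq P$ in all cases, and $\Omega\subseteq P$.

\begin{claim}
Two points of $\Omega$ at which $h_{\mR}$ has the same value are at distance less than $\delta$.
\end{claim}

\textsc{Proof (of Claim).}
Let $\Omega_0=W$ and $\Omega_{n+1}=W\cup\bigcup_eS_e(\Omega_n)$.
These sets increase to $\Omega$, and the claim holds for $\Omega_0$.
Assume it for $\Omega_n$, and take two points of $\Omega_{n+1}$ with the same value of $h_{\mR}$.
By Lemma~\ref{l:poly}(2) they lie in pieces with the same site.

At the site $z_{\mR,0}$ their distance is less than $((b-1)\delta+\delta)/b=\delta$.
At any other site of level $0$ there is a single homothety, and the inductive assumption applies directly.
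The pieces of the landing edges lie within $O(w^L)$ of a line parallel to $\mathbf n_{\mT}$.
Since $h_{\mR}$ is not constant on that line, the distance is $O(w^L)$ in this case.
The three turn edges of a given level have pieces of diameter $O(w^L)$, whose images under $h_{\mR}$ are disjoint by (P6).
At every other site the union of the pieces has diameter $O(w^L)$.
This proves the claim.

By the claim, the translates $\iota_{\mR}(\Omega)+(j\delta,0)$, $j\in\Z$, are pairwise disjoint.
Hence the sets $S_e(\Omega)$ are disjoint for the loops at $\mR$, and likewise for the landing edges.
We have just seen that they are disjoint for the turn edges.
Apart from $E$ and $E'$, any other two of our sets have different sites.
\end{proof}

\section{Weak separation without generalized finite type}
We now determine all the overlaps of $\mathcal S$.
A pair of words $(U,V)$ is a \textbf{contact} if $S_U(W)\cap S_V(W)\neq\emptyset$.
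It \textbf{extends} $(u,v)$ if $u$ is a prefix of $U$ and $v$ is a prefix of $V$.

Regard $E$ as an edge ending at $\mR$ and $E'$ as an edge ending at $(q_0,1)$.
A \textbf{path} is a word that begins with $E$ or $E'$ and then follows the graph.
For a path $u$ ending at $p$ put $F_u=S_u\circ\iota_p^{-1}$.
Then
\[
    F_{ue}=F_u\circ f_e\qquad\text{for every edge $e$ from $p$}.
\]
Only the relative position of two paths matters.
We therefore say that formulas for $F_u$ and $F_v$ hold \textbf{in a chart} if they hold for $C\circ F_u$ and $C\circ F_v$, for one similarity $C$.

Our first lemma uses only vertical coordinates.
This is why we need no information about the digits of the horizontal ones.

\begin{lemma}\label{l:enc}
Let $u$ be a path ending at an upper mode $p\neq\mO$, and $v$ a path ending at a lower mode $p^*$.
Suppose that in a chart
\[
    F_u(z)=\lambda\rho_p^{-i}z+(a,0),\qquad F_v(z)=\lambda^*\rho_{p^*}^{-i^*}z+(a^*,X),
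\]
where $i,i^*\geq0$ are integers, $\lambda>0$, $\lambda^*/\lambda=1+O(\eta)$, and $X/\lambda=l+O(\eta)$ for an integer $1\leq l\leq k+6$.
Let $(U,V)$ be a contact extending $(u,v)$.
Then $U$ continues with $i$ loops at $p$ and an edge $e$ from $p$, and $V$ continues with $i^*$ loops at $p^*$ and an edge $e^*$ from $p^*$, where
\[
    l(e)+l(e^*)=l.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the vertical coordinate, in the chart, of a point of $S_U(W)\cap S_V(W)$.
The point lies in both $S_u(P)$ and $S_v(P)$, so $0\leq Y\leq X$.

Suppose $U$ continues with $j\leq i$ loops at $p$.
Let $s$ be the site of its next letter, or the site of $W$ if there is no next letter.
Loops involve no vertical translation, so Lemma~\ref{l:first} gives
\[
    Y=\lambda\rho_p^{\,j-i}\bigl(h_p(s)+O(\eta)\bigr).
\]
Recall that $\rho_p<\eta$.
If $j<i$ and $s\neq z_{p,0}$, then Lemma~\ref{l:poly}(1) shows that $Y/\lambda$ is at least a positive constant times $1/\eta$.
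This contradicts $Y\leq X$.
Hence $U$ continues with $i$ loops at $p$.
The same argument, applied to $X-Y$, shows that $V$ continues with $i^*$ loops at $p^*$.

Let $s,s^*$ be the sites that come next.
Adding the resulting formulas for $Y$ and $X-Y$ gives $h_p(s)+h_{p^*}(s^*)=l+O(\eta)$.
The left side belongs to a finite set independent of $\eta$, so it equals $l$.
By Lemma~\ref{l:poly}(3), the sites $s,s^*$ have modes $p,p^*$, and their levels add up to $l$.
\end{proof}

\begin{definition}
Let $\bs=(t,N,M,\eps,\gamma)$ be a balanced type.
A \textbf{position} of type $\bs$ is a pair $(u,v)$ of paths with different first letters, ending at $\mR$ and $(q_0,\eps)$ respectively, such that in a chart
\begin{equation}\label{e:pos}
    F_u(z)=b^{2M-L}z+(a,0),\qquad F_v(z)=\phi^{2N}w^Lz+(-c_\eps\phi^{2N},X(\bs))
\end{equation}
with $a\in\delta\Z$.
It is \textbf{aligned} if $a\leq\Xi+\bar\Xi<a+b^{2M-L}\delta$.
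\end{definition}

By \eqref{e:entry}, $(E,E')$ is an aligned position of type $\bs_0$.
In any position, appending $2M-L$ loops to $u$ gives a path $u'$ with
\begin{equation}\label{e:digits}
    F_{u'}(z)=z+(a',0),
\end{equation}
and each $a'\in a+\delta\{0,1,\ldots,b^{2M-L}-1\}$ arises from exactly one choice of loops.
If the position is aligned, we write $\hat u$ for the path with $a'=\Xi+\bar\Xi$.

Suppose first that $\gamma\neq0$.
Let $\hat v$ be obtained by appending to $v$, in order:
\begin{itemize}
\item $N-L$ loops;
\item the letter edges whose levels spell $\omega_t$;
\item $4N-2M-L|\omega_t|$ loops;
\item the end edge;
\item $3N-L$ loops.
\end{itemize}
These numbers are non-negative by \eqref{e:room}.
The end edge, and hence $\hat v$, exists if and only if $\eps\neq0$ or $t\in\mathcal A$.
When $\hat u$ and $\hat v$ exist and $|\log\varrho^+|\leq10\eta$, a \textbf{round} replaces $(u,v)$ by $(\hat ve^*,\hat ue)$.
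Here $e^*$ is any landing edge and $e\colon\mR\to(q_0,\eps^+)$ is any turn edge of level $l_\gamma$.
Note that the two paths exchange places.

\begin{lemma}\label{l:round}
Let $(u,v)$ be a position of type $\bs$ with $\gamma\neq0$.
\begin{enumerate}
\item A round produces a position whose type is the successor of $\bs$ determined by $\eps^+$.
\item If a contact $(U,V)$ extends $(u,v)$, then $(V,U)$ extends the result of some round.
\item Suppose $(u,v)$ is aligned, $|\log\varrho^+|\leq\eta$, and either $\eps\neq0$ or $t\in\mathcal A$.
Then for each $\eps^+$ some round produces an aligned position.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\omega_t=x_1\cdots x_n$ and follow the maps $F$ along $\hat v$ in the chart \eqref{e:pos}.
After the first loops the ratio is $\phi^{2N}w^N=\mu$.
Just before the $j$th letter edge it is $\mu b^{-(j-1)L}$, and just before the end edge it is $\nu$.
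At the end it is $\nu w^{3N}g_\eps^2=(\varrho^+)^2$.

The letter edges and the end edge lower the vertical translation by $\mu Z(\omega_t)$ and $\nu y_1$.
If $\eps\neq0$, they add $\mu^+\overline{Z(\omega_{t+1})}$ and $\nu^+\bar y_1$ to the horizontal translation; here we use that every output but the last is a single letter.
If $\eps=0$, they add $\mu\bar y_2$.
In both cases
\begin{equation}\label{e:vhat}
    F_{\hat v}(z)=(\varrho^+)^2z+(\Xi,Y_\gamma).
\end{equation}
Let $j$ now denote the index of the landing edge $e^*$.
For $u'$ as in \eqref{e:digits} we obtain
\begin{equation}\label{e:turn}
\begin{aligned}
    F_{\hat ve^*}(z)&=(\varrho^+)^2b^{-L}\theta z+\bigl(\Xi,\;Y_\gamma+(\varrho^+)^2j\delta b^{-L}\bigr),\\
    F_{u'e}(z)&=w^L\theta z+(a',\;Y_\gamma-c_{\eps^+}).
\end{aligned}
\end{equation}
Take $u'=\hat u$, and change the chart by $z\mapsto\phi^{2N^+}\theta(z-(\Xi,Y_\gamma))$.
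The two maps become
\begin{equation}\label{e:new}
\begin{aligned}
    F_{\hat ve^*}(z)&=b^{2M^+-L}z+(b^{2M^+-L}j\delta,\;0),\\
    F_{\hat ue}(z)&=\phi^{2N^+}w^Lz+(-c_{\eps^+}\phi^{2N^+},\;\phi^{2N^+}\bar\Xi).
\end{aligned}
\end{equation}
By Lemma~\ref{l:arith}, this is \eqref{e:pos} for the type $\bs^+$.

(2) We apply Lemma~\ref{l:enc} successively with the following data, the first row being used for $j=1,\ldots,n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
    \lambda&\lambda^*&X&l\\\hline
    b^{M+N-(j-1)L}\quad&\mu b^{-(j-1)L}\quad&\lambda^*(y_{x_j}+O(w^L))\quad&x_j\\
    b^{3M-3N}&\nu&\lambda^*(y_1+O(w^L))&1\\
    1&(\varrho^+)^2&Y_\gamma&l_\gamma+1
\end{array}
\]
The values of $\lambda^*$ and $X$ are the ratio and the vertical translation found in (1), with the error terms given by \eqref{e:room}.
The quotient $\lambda^*/\lambda$ is $\varrho^{-1}$ or $(\varrho^+)^2$, and so is $1+O(\eta)$.
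By \eqref{e:room} the values of $\lambda$ are strictly decreasing powers of $b$, the first being at most $b^{2M-L}$.

The edges from $\mR$ have levels $0,l_0,l_1,l_2$, and $l_0>k$.
In the first two rows, therefore, $U$ takes another loop at $\mR$ and $V$ takes the edge of level $l$.
This sets up the next application.
In particular, the end edge exists and $\hat v$ is a prefix of $V$.
The edges from $\mT$ have levels $0$ and $1$, and $l_0,l_1,l_2$ have the same parity.
So in the last row $U$ takes a turn edge $e$ of level $l_\gamma$, and $V$ takes a landing edge $e^*$.

We have arrived at \eqref{e:turn} for some $a'\in\delta\Z$.
In the chart, the sets $S_{\hat ve^*}(P)$ and $S_{u'e}(P)$ have diameter $O(w^L)$ and contain $F_{\hat ve^*}(0)$ and $F_{u'e}(0)$.
As they intersect,
\[
    a'=\Xi+O(w^L),\qquad(\varrho^+)^2j\delta b^{-L}=-c_{\eps^+}+O(w^L).
\]
By Lemma~\ref{l:arith} and (P6), the first relation forces $a'=\Xi+\bar\Xi$, so $u'=\hat u$.
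The second gives $\frac{1-2\eta}{1+10\eta}\leq(\varrho^+)^2\leq\frac{1+2\eta}{1-10\eta}$, so $|\log\varrho^+|\leq10\eta$.
Thus $(\hat ve^*,\hat ue)$ is the result of a round.

(3) Let $\Xi^+=\Xi(\bs^+)$ and $j=\lfloor(\Xi^++\overline{\Xi^+})/(b^{2M^+-L}\delta)\rfloor$.
By Lemma~\ref{l:arith},
\[
    j\delta b^{-L}=-c_{\eps^+}(\varrho^+)^{-2}+O(w^L),
\]
which is within $10\eta$ of $-1$.
Hence there is a landing edge with index $j$, and \eqref{e:new} shows that the resulting position is aligned.
\end{proof}

Now suppose that $(u,v)$ is an aligned position with $\gamma=0$.
Let $u^\circ$ be $\hat u$ followed by the last turn.
Let $v^\circ$ be $v$ followed by $N-L$ loops, the stop edge, another $N-L$ loops and the last landing.
The \textbf{completion} of $(u,v)$ is obtained by appending $2N^+-L$ loops and an exit edge to each of $u^\circ$ and $v^\circ$.
For $u^\circ$ we use the exit edge of level $l_\eps$.

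\begin{lemma}\label{l:end}
Let $(u,v)$ be a position of type $\bs$ with $\gamma=0$.
\begin{enumerate}
\item If it is aligned, then the two words of its completion define the same similarity.
Moreover, $r_{u^\circ}=r_{v^\circ}$ and
\begin{equation}\label{e:nbr}
    S_{v^\circ}^{-1}\circ S_{u^\circ}(z)=\iota_{\mV^+}^{-1}\bigl(\iota_{\mV^-}(z)+(0,Y_\eps\phi^{L-2N^+})\bigr).
\end{equation}
\item If a contact extends $(u,v)$, then $(u,v)$ is aligned and the contact extends its completion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along $v^\circ$, the ratio just before the stop edge is $\mu$, so that edge lowers the vertical translation from $\mu y_2+Y_0$ to $Y_0$.
The ratio just before the last landing is $\mu(b\phi)^{-N}=1$.
The horizontal translation is $\Xi$ throughout.
Hence
\[
    F_{v^\circ}(z)=\phi^{-L}\theta z+(\Xi,Y_0-1),\qquad F_{u^\circ}(z)=\phi^{-L}\theta z+(\Xi+\bar\Xi,Y_0-1).
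\]
Put $\kappa=\phi^{-2N^+}$, so that $\bar\Xi=\kappa Y_\eps$ by Lemma~\ref{l:arith}.
After changing the chart by $z\mapsto\theta(z-(\Xi,Y_0-1))$ we have
\begin{equation}\label{e:last}
    F_{v^\circ}(z)=\phi^{-L}z,\qquad F_{u^\circ}(z)=\phi^{-L}z+(0,\kappa Y_\eps).
\end{equation}
This proves \eqref{e:nbr}.
The loops reduce both ratios to $\kappa$, and the exit edges turn both maps into $z\mapsto\kappa(\phi^{-L}z+(0,1))$.
Both paths end at $\mO$, so they define the same similarity.

(2) Apply Lemma~\ref{l:enc} with $\lambda=b^{M+N}$, $\lambda^*=\mu$ and $l=2$.
The upper path takes another loop and the lower path takes the stop edge.
Apply it again with $\lambda=\lambda^*=1$ and $l=l_0+1$.
The paths take the last turn and the last landing.
As in the proof of Lemma~\ref{l:round}(2), the two resulting pieces have diameter $O(w^L)$ and intersect, so $a'=\Xi+\bar\Xi$ in \eqref{e:digits}.
Thus the position is aligned and the contact extends $(u^\circ,v^\circ)$.

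Finally, apply Lemma~\ref{l:enc} to \eqref{e:last}, with $v^\circ$ as the upper path, $\lambda=\lambda^*=\kappa$ and $l=l_\eps+1$.
The edges from $\mV^+$ have levels $0,1$ and those from $\mV^-$ have levels $0,l_0,l_1,l_2$.
So after $2N^+-L$ loops the paths take the exit edges of levels $1$ and $l_\eps$.
\end{proof}

\begin{theorem}\label{t:main}
Given a machine and an integer $d\geq2$, one can compute an IFS of similarities on $\R^d$ with the following properties.
\begin{enumerate}
\item Its coefficients are algebraic, its orthogonal parts generate a finite group, and its self-similar set is not contained in a hyperplane.
\item It satisfies the weak separation condition.
\item It satisfies the generalized finite type condition if and only if $\mathcal A$ is finite.
\item It satisfies the open set condition if and only if $\mathcal A$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
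First let $d=2$ and take the IFS $\mathcal S$ constructed above.
All the implicit constants can be computed from the machine and the polygon, so every choice in the construction can be made effectively.
The coefficients are algebraic.
The orthogonal parts lie in the group generated by $\theta$ and finitely many rotations of finite order, which is finite.
Each $z_p$ with $p\neq\mO$ is the fixed point of a loop and so belongs to $K$, and no three of these points are collinear.
This proves (1).

Consider the aligned positions with $\gamma=0$ that arise from $(E,E')$ by finitely many rounds.
Let $\mathcal R$ consist of their completions, each taken in both orders.
By Lemma~\ref{l:end}(1), the two words of a pair in $\mathcal R$ define the same similarity.

\begin{claim}
Condition $(*)$ of Lemma~\ref{l:crit} holds for $W$ and $\mathcal R$.
\end{claim}

\textsc{Proof (of Claim).}
Let $(U,V)$ be a contact.
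We use induction on $|U|+|V|$.
If one word is empty, then so is the other, by Lemma~\ref{l:first}.
If the first letters agree, we cancel them.
Otherwise Lemma~\ref{l:first} shows that the first letters are $E$ and $E'$.
Apply Lemma~\ref{l:round}(2) repeatedly.
Each round lengthens the prefixes, so we eventually reach a position with $\gamma=0$.
By Lemma~\ref{l:end}(2), $(U,V)$ extends a pair in $\mathcal R$.
Cancelling that pair leaves a shorter contact, and the claim follows.

Lemma~\ref{l:crit} now gives (2).
Starting from $(E,E')$, a position with $\gamma=0$ can arise only from a round with $\eps=0$, and hence only after exactly $t+1$ rounds for some $t\in\mathcal A$.
Each round involves finitely many choices.
Therefore $\mathcal R$ is finite if $\mathcal A$ is finite, and empty if $\mathcal A$ is empty.
By Lemma~\ref{l:crit}, this proves the ``if'' parts of (3) and (4).

Conversely, let $t\in\mathcal A$.
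Starting from $(E,E')$, perform rounds as in Lemma~\ref{l:round}(3), choosing $\eps^+=1$ when $\varrho^+<1$ and $\eps^+=2$ otherwise.
By (P3) and (P7) this keeps $|\log\varrho^+|\leq\eta$, so the process can always be continued.
In the $t$th round choose $\eps^+=0$ instead.
As $t\in\mathcal A$ and $g_0=1$, one more round is possible.
It produces an aligned position with $\gamma=0$ and $N\geq N_0+t$.
Hence $\mathcal R$ is non-empty and the OSC fails.

Moreover, by Lemma~\ref{l:crit}(4), the map \eqref{e:nbr} of this position belongs to $\mathcal E_{\mathcal S}(V)$ for every non-empty invariant set $V$.
The numbers $Y_\eps\phi^{L-2N^+}$ are positive and tend to zero as $t\to\infty$.
So if $\mathcal A$ is infinite, then $\mathcal E_{\mathcal S}(V)$ is infinite for every such $V$.
This completes the proof for $d=2$.

For $d>2$, let $\mathbf e$ be the first standard basis vector of $\R^{d-2}$ and let $\Pi$ permute the standard basis cyclically.
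On $\R^2\times\R^{d-2}$ define
\[
    \tilde S_G(z,s)=(S_G(z),\,r_G\Pi s+\mathbf e),\qquad\tilde S_e(z,s)=(S_e(z),\,r_es)\quad(e\neq G).
\]
The self-similar set contains the points $(z_p,0)$, $p\neq\mO$, so its affine hull is $\R^2\times A$ for a linear subspace $A$.
Invariance under $\tilde S_G$ gives $\mathbf e\in A$ and $\Pi A=A$, so $A=\R^{d-2}$.
The words in $\mathcal R$ do not contain $G$, so each pair in $\mathcal R$ still defines a single similarity.
Condition $(*)$ holds for $W\times(0,1)^{d-2}$ by projection to $\R^2$.
The argument above therefore applies unchanged.
\end{proof}

Taking the machine of Example~\ref{ex:triv}, we see that the second inclusion in \eqref{e:inc} is strict for non-degenerate systems.

\begin{corollary}\label{c:counter}
For every $d\geq2$ there is an IFS of similarities on $\R^d$, with self-similar set not contained in a hyperplane, that satisfies the weak separation condition but not the generalized finite type condition.
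It can be taken to have algebraic coefficients and orthogonal parts that generate a finite group.
\end{corollary}

\begin{corollary}\label{c:undec}
Fix $d\geq2$, and consider the IFSs on $\R^d$ that have properties (1) and (2) of Theorem~\ref{t:main}.
No algorithm decides which of them satisfy the open set condition.
No algorithm decides which of them satisfy the generalized finite type condition, even with an oracle for the halting problem.
\end{corollary}

\begin{proof}
Given an index of a recursively enumerable set $B$, let $T$ run forever and enter its distinguished state once for each new element of $B$ that it enumerates.
Lemma~\ref{l:turing} and Theorem~\ref{t:main} produce an IFS in the stated class that satisfies the OSC if and only if $B$ is empty, and the GFTC if and only if $B$ is finite.
Emptiness of $B$ is undecidable, and finiteness of $B$ is $\Sigma^0_2$-complete \cite[Ch.~IV]{So}.
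\end{proof}

\begin{remark}
We have not settled the question on $\R$, where it was studied in \cite{Fe,HHR,Ha}.
Our method needs one direction to absorb the digits of $\Xi+\bar\Xi$ and a second in which to apply Lemma~\ref{l:enc}.
It also uses the multiplicative independence of $b$ and $\phi$, so it does not decide whether a planar counterexample can have logarithmically commensurate contraction factors.
\end{remark}

\end{document}
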